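\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\O{\Omega}
\def\R{\mathbb R}
\def\uu{\mathbf u}
\def\vv{\mathbf v}
\def\ww{\mathbf w}
\def\ff{\mathbf g}
\def\ta{\tilde a}
\def\tb{\tilde b}
\def\ve{\varepsilon}
\def\B{\mathcal B}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The divergence on domains with external cusps]{Necessary and sufficient conditions for solving the divergence on domains with external cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Divergence operator, external cusps, weighted Sobolev spaces, Stokes equations, Korn inequality}
\subjclass[2020]{Primary 26D10, 35Q30; Secondary 46E35, 76D03}

\begin{abstract}
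We give necessary and sufficient conditions on the weights for the equation $\di\uu=f$ to have a zero-trace solution with $\|bD\uu\|_q\le C\|af\|_p$ on a domain with external cusps. For cusps with arbitrary Lipschitz profiles, possibly different in different directions, the condition is of Muckenhoupt type. For power cusps along an arbitrary compact set, the optimal estimate holds up to a threshold given by the Assouad dimension of the set. For a class containing all bounded simply connected planar domains, the condition is of Carleson type.

As applications, we determine the weighted spaces in which the Stokes pressure can be estimated, and we characterize weighted Korn inequalities in the first and third cases.
\end{abstract}
\maketitle

\section{Introduction}

On a bounded Lipschitz domain $\O\subset\R^n$, or more generally on a John domain, every $f\in L^p(\O)$ of mean zero is the divergence of a field $\uu\in W^{1,p}_0(\O)^n$ with $\|D\uu\|_p\le C\|f\|_p$, for $1<p<\infty$ \cite{B,ADM}. Both the pressure estimate for the Stokes equations and Korn's inequality rest on this fact. An external cusp destroys it \cite{F,ADLg}. One is then led to ask for which weights $a,b$ and exponents $p,q$ it is possible to solve
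\begin{equation}\label{div}
\di\uu=f,\qquad \uu|_{\partial\O}=0,\qquad \|bD\uu\|_{q}\le C\|af\|_{p}.
\end{equation}

Dur\'an and L\'opez Garc\'\i a studied this problem on
\begin{equation}\label{model}
\{(x,y,z)\in(0,1)\times\R^k\times(0,1)^m:\ |y|<x^\gamma\},\qquad\gamma>1,
\end{equation}
where the distance to the cusp is comparable to $x$. Their main result \cite[Theorem 4.1]{DL} solves \eqref{div} for $p=q$, $a=x^\beta$ and $b=x^\eta$, provided that
\[
-\frac{\gamma(k+1)}p-\frac{\gamma-1}{p'}<\beta<\frac{1+k\gamma}{p'},\qquad \eta\ge\beta+\gamma-1 .
\]
The examples in \cite{ADLg} show that the restriction on $\eta$ is needed.

Several further sufficient conditions are known. L\'opez Garc\'\i a \cite{L1} treated point cusps $|y|<\varphi(x)$ with $\varphi(x)/x$ essentially increasing, and removed the lower bound on $\beta$ for $m=0$. Bui, L\'opez-Garc\'\i a and Tran \cite{BLT} showed that a discrete Hardy inequality suffices on the planar power cusp, when $p=q=2$, $b=x^{\gamma-1}a$, and $a$ is essentially constant on dyadic blocks. L\'opez-Garc\'\i a and Ojea extended this approach to trees and H\"older domains \cite{LO1}. For John domains they found a sufficient condition involving the Assouad dimension of the boundary, and noted that a characterization of the exponents was missing \cite{LO2}.

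In the converse direction, the problem is known to be closely tied to weighted Poincar\'e inequalities \cite{DMRT}. Without weights, and under the separation property of \cite{BK}, solvability and Korn's inequality force the John condition \cite{ADM,JKK,JK}.

The purpose of this paper is to give explicit conditions that are both necessary and sufficient. We do so in three situations.

First, we allow any number of transversal directions, each with its own Lipschitz profile, and all exponents $1<q\le p<\infty$. The weight $a(x)$ is arbitrary, and $b(x)$ is only required to vary slowly on the scale of the thickness. Theorem \ref{teoA} says that \eqref{div} is solvable exactly when an embedding and a one-dimensional Muckenhoupt type condition hold. On the domain \eqref{model} it decides every case of power weights. For $p=q$ the estimate with $\eta=\beta+\gamma-1$ turns out to hold for every real $\beta$ except $\beta=(1+k\gamma)/p'$, where it fails. Above that value no mean value condition is needed.

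Second, we replace the flat $m$-dimensional cusp by a cusp along any compact subset $F$ of the boundary of a John domain. Theorem \ref{teoB} identifies the exact upper bound for $\beta$ in terms of the Assouad dimension of $F$, which need not be an integer.

Third, we drop all assumptions on the shape and the number of the cusps, and require only a separation property, which holds in every simply connected planar domain. Theorem \ref{teoC} characterizes solvability by a Carleson condition, again for an arbitrary weight $a$.

The constructions combine known tools: the Piola transform as in \cite{DL}, the localization of a flux from \cite{DMRT}, and the chain decompositions of \cite{DRS,L1}. A related splitting of the pressure norm appears in \cite{XXG}. What is new is that the resulting conditions are matched by lower bounds for the flux of an arbitrary solution. This leads to equivalences for classes of cusps and weights that include cases where even sufficiency was not known, as far as we are aware.

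Section \ref{s2} describes the domains and proves the lower bounds. Section \ref{s3} contains the auxiliary constructions, and Section \ref{s4} the main results. The Stokes equations and Korn's inequality are treated in Sections \ref{s5} and \ref{s6}.

A weight is a measurable function with values in $(0,\infty)$. Norms are taken over $\O$ unless another set or measure is shown, and $d_U$ is the distance to $\partial U$. Throughout,
\[
1<q\le p<\infty,\qquad \frac1s=\frac1q-\frac1p,
\]
so that $s=\infty$ if $p=q$. The space $L^p_*(a)$ consists of the functions with $\|af\|_p<\infty$, subject to $\int_\O f=0$ when $1/a\in L^{p'}(\O)$. Otherwise the mean value need not exist, and no condition is imposed. We write $W^{1,q}_0(b)$ for the completion of $C_0^\infty(\O)^n$ in the norm $\|bD\uu\|_q$. For the weights used below it is a space of locally Sobolev fields. We say that \emph{{\rm(Div)} holds} if every $f\in L^p_*(a)$ has a solution $\uu\in W^{1,q}_0(b)$ of \eqref{div}, with $C$ independent of $f$.

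\section{The flux obstruction}\label{s2}

This section collects the reasons why (Div) can fail. The first does not involve the geometry. Since $|\di\uu|\le C|D\uu|$, (Div) gives $\|bf\|_q\le C\|af\|_p$ on $L^p_*(a)$. An integrable $f$ can be given mean zero by taking $|f|$ on a suitable half-space and $-|f|$ on its complement. So the inequality holds for all $f$, which means that
\begin{equation}\label{emb}
b/a\in L^s(\O).
\end{equation}
The same argument rules out $q>p$.

The second reason is that mass created inside a cusp has to leave through narrow sections. Let $D\subset\R^\nu$ be a bounded domain, the \emph{base}. For $1\le j\le N$, let $\varphi_j:D\to(0,\infty)$ and $c_j:D\to\R^{k_j}$ be $L$-Lipschitz, with $L\ge1$. For $n=\nu+k_1+\dots+k_N$ define
\begin{equation}\label{dom}
\O=\{(x,y_1,\dots,y_N):\ x\in D,\ |y_j-c_j(x)|<\varphi_j(x)\text{ for all }j\}\subset\R^n,
\end{equation}
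and put
\[
h=\min_j\varphi_j,\qquad A=\prod_j\varphi_j^{k_j}.
\]
Thus $h(x)$ is the thickness of the section over $x$, and $A(x)$ is proportional to its measure. The domain \eqref{model} is obtained with $D=(0,1)$, $\varphi_1=x^\gamma$, $c_1=0$, and $m$ further blocks with $k_j=1$, $\varphi_j=c_j=1/2$. It can also be written with the base $(0,1)^{m+1}$.

On the domains \eqref{dom}, weights are functions of $x$. We assume that $b$ is \emph{slowly varying}: for some $\tau,C>0$,
\[
C^{-1}\le b(x')/b(x)\le C\qquad\text{whenever } x,x'\in D,\ |x-x'|\le\tau h(x).
\]
The corresponding weights on the base are
\[
\ta=aA^{-1/p'},\qquad \tb=bA^{-1/q'}.
\]
For $f=\phi(x)/A(x)$ we have $\|af\|_p\simeq\|\ta\phi\|_{L^p(D)}$. Also, \eqref{emb} is equivalent to $\tb/\ta\in L^s(D)$, and $1/a\in L^{p'}(\O)$ is equivalent to $1/\ta\in L^{p'}(D)$.

\begin{lemma}\label{flux1}
Let $\O$ be given by \eqref{dom}. Every $\uu\in W^{1,q}_0(b)$ satisfies $\|b\uu/h\|_q\le2\|bD\uu\|_q$. If {\rm(Div)} holds, then
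\begin{equation}\label{test}
\Big|\int_D\phi g\Big|\le C\|\ta\phi\|_{L^p(D)}\,\|h\nabla g/\tb\|_{L^{q'}(D)}
\end{equation}
whenever $\phi/A\in L^p_*(a)$, $g$ is Lipschitz on $D$, and $b$ is bounded away from zero on $\{g\ne0\}$.
\end{lemma}

\begin{proof}
Fix $x$ and choose $j$ with $\varphi_j(x)=h(x)$. Lines parallel to an axis of $y_j$ meet the section over $x$ in intervals of length at most $2h(x)$. The one-dimensional Poincar\'e inequality on these intervals gives the first claim. The identity $\int_\O g\di\uu=-\int_\O\uu\cdot\nabla g$ extends from smooth fields to $W^{1,q}_0(b)$, because $g/b$ and $h\nabla g/b$ are bounded. Apply it to a solution of $\di\uu=\phi/A$ and use H\"older's inequality.
\end{proof}

On a general domain the role of the sections is played by balls that disconnect it. The cutoff below is of the kind used in \cite{BK}. The estimate requires no thickness of the complement of $\O$.

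\begin{lemma}\label{flux2}
Let $\O\subset\R^n$ be any domain, $n\ge2$. Let $B$ be a ball of radius $r$ and $G$ a component of $\O\setminus\overline B$. There is a locally Lipschitz $\psi:\O\to[0,1]$ with $\psi=1$ outside $G$, $\psi=0$ on $G\setminus2B$, $|\nabla\psi|\le r^{-1}\chi_{2B}$, and
\[
\Big|\int_\O\psi\di\uu\Big|\le C(n)\int_{\O\cap2B}|D\uu|\qquad\text{for all }\uu\in C_0^\infty(\O)^n .
\]
\end{lemma}

\begin{proof}
Let $\zeta$ be equal to $1$ on $B$, to $0$ outside $2B$, and linear in the radius on $E=2B\setminus\overline B$. Take $\psi=1-(1-\zeta)\chi_G$. This is locally Lipschitz because $\O\cap\partial G\subset\partial B$. The field $\vv=\chi_G\uu$, extended by zero, is smooth on $E$. Let $\vv_E$ be its mean there. Since $\int_E\nabla\zeta=0$,
\[
\int_\O\psi\di\uu=-\int_E\vv\cdot\nabla\zeta=-\int_E(\vv-\vv_E)\cdot\nabla\zeta .
\]
The $L^1$ Poincar\'e inequality on the annulus $E$ finishes the proof.
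\end{proof}

\section{Auxiliary solutions of the divergence}\label{s3}

All our solutions are assembled from Bogovskii's operator \cite{B}, \cite[Lemma III.3.1]{G}. Suppose that $U$ is star-shaped with respect to a ball of radius $r$ and has diameter at most $\Lambda r$. There is a linear operator $\B_U$, independent of $q$, that sends $f\in L^q(U)$ of mean zero to a field in $W^{1,q}_0(U)$ with
\begin{equation}\label{bog}
\di\B_Uf=f,\qquad r^{-1}\|\B_Uf\|_{L^q(U)}+\|D\B_Uf\|_{L^q(U)}\le C\|f\|_{L^q(U)} .
\end{equation}
Here $C$ depends only on $q$, $\Lambda$ and the dimension. If $f\in C_0^\infty(U)$, the same is true of $\B_Uf$. In dimension one $\B_Uf$ is a primitive of $f$. We extend these fields by zero.

Let $D\subset\R^\nu$ be a bounded domain. We denote its closed Whitney cubes by $Q,R$, their centers by $x_Q$, and their side lengths by $\ell(Q)$. Let $Q^*$ be the interior of $\frac98Q$. Fix a cube $Q_0$. For each $Q$ choose a chain of distinct cubes from $Q$ to $Q_0$, in which consecutive cubes touch. The \emph{shadow} $S(R)$ is the union of the cubes whose chain contains $R$.

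We call $\omega$ a \emph{Whitney weight} if $\omega\simeq\omega_Q$ on $Q^*$ for some constants $\omega_Q$, uniformly in $Q$. We call it \emph{$q$-regular} if in addition the measure $d\mu=\omega^{-q'}dx$ satisfies
\begin{equation}\label{reg}
\mu(D\cap\Lambda Q)\le C_\Lambda\,\mu(Q)\qquad\text{for all $Q$ and all $\Lambda\ge1$}.
\end{equation}
Taking $Q=Q_0$, we see that then $1/\omega\in L^{q'}(D)$. The next two lemmas are variants of results in \cite{DRS,L1,LO2}.

\begin{lemma}\label{chain}
Let $\theta=\chi_{Q_0}/|Q_0|$. There is a linear operator $T$ on $L^1(D)\cap L^q_{\rm loc}(D)$ such that $\di T\phi=\phi-\theta\int_D\phi$ and, for every Whitney weight $\omega$,
\[
\int_D\omega^q\Big(|DT\phi|^q+\frac{|T\phi|^q}{d_D^q}\Big)
\le C\int_D|\omega\phi|^q+C\sum_R\omega_R^q|R|^{1-q}\Big(\int_{S(R)}|\phi|\Big)^q .
\]
If the right side is finite, $T\phi$ is a limit of $C_0^\infty$ fields in the norm on the left.
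\end{lemma}

\begin{proof}
Put $\theta_Q=\chi_Q/|Q|$ and $m_Q=\int_Q\phi$. If $R$ and $R'$ touch, $R^*\cup R'^*$ is star-shaped with respect to a ball of radius comparable to $\ell(R)$. So we may set $\mathbf e_{RR'}=\B_{R^*\cup R'^*}(\theta_R-\theta_{R'})$. Let $t_{RR'}$ be the sum of $m_Q$ over the cubes whose chain steps from $R$ to $R'$. Then $|t_{RR'}|\le\int_{S(R)}|\phi|$. Define
\[
T\phi=\sum_Q\B_Q(\phi\chi_Q-m_Q\theta_Q)+\sum_{R,R'}t_{RR'}\mathbf e_{RR'} .
\]
Telescoping along each chain shows that the second sum has divergence $\sum_Qm_Q(\theta_Q-\theta)$. The supports have bounded overlap, so \eqref{bog} gives the estimate and the convergence of both series in norm.
\end{proof}

\begin{lemma}\label{max}
{\rm(a)} If $\omega$ is $q$-regular, then for every $\Lambda\ge1$
\[
\sum_Q\omega_Q^q|Q|^{1-q}\Big(\int_{D\cap\Lambda Q}|\phi|\Big)^q\le C\int_D|\omega\phi|^q .
\]
{\rm(b)} Let $F\subset\partial D$ be compact and nonempty, and let $\delta=\dist(\cdot,F)$. If $e>\dim_AF-\nu$, then $d\mu=\delta^edx$ satisfies \eqref{reg}.
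\end{lemma}

Here $\dim_AF$ is the Assouad dimension. It is the infimum of the $\lambda$ for which every $t$-separated subset of $F\cap B(z,r)$ has at most $C_\lambda(r/t)^\lambda$ points, for all $z\in F$ and $0<t\le r$. Since $F$ is compact, it is enough to consider small $r$.

\begin{proof}
(a) Write $\phi=\psi\omega^{-q'}$, so that the right side is $C\int|\psi|^qd\mu$. Let $M_\mu$ be the centered maximal operator of $\mu$, which is bounded on $L^q(\mu)$ by the Besicovitch covering theorem. We have $\omega_Q^q|Q|^{1-q}\simeq\mu(Q)^{1-q}$. By \eqref{reg}, the term indexed by $Q$ is therefore at most $C\int_Q(M_\mu\psi)^qd\mu$.

(b) Choose $\lambda$ between $\dim_AF$ and $\nu+e$, and let $z\in F$. The part of $B(z,r)$ where $2^{-i-1}r<\delta\le2^{-i}r$ is covered by $C2^{i\lambda}$ balls of radius $2^{1-i}r$. Summing over $i\ge0$ gives $\mu(D\cap B(z,r))\le Cr^{\nu+e}$. Now if $\delta(x_Q)\ge2\operatorname{diam}\Lambda Q$, then $\delta$ is comparable to a constant on $\Lambda Q$. Otherwise $\delta\simeq\ell(Q)$ on $Q$, and $\Lambda Q\subset B(z,C\ell(Q))$ for some $z\in F$. In both cases \eqref{reg} follows.
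\end{proof}

The last lemma lifts a solution on the base to a solution in $\O$. No derivative of the solution on the base has to be estimated.

\begin{lemma}\label{lift}
Let $\O$ be given by \eqref{dom}, assume \eqref{emb}, and put $\rho=\min(h,d_D)$. Suppose that $T$ is a linear operator with
\begin{equation}\label{base}
\|\tb\,T\phi/\rho\|_{L^q(D)}\le C\|\ta\phi\|_{L^p(D)} .
\end{equation}
If $1/a\in L^{p'}(\O)$, suppose that $\di T\phi=\phi-\theta\int_D\phi$, where $\theta$ is bounded and has compact support in $D$. Otherwise suppose that $\di T\phi=\phi$. Then {\rm(Div)} holds, with a linear solution operator that depends only on $\O$, $T$ and $\theta$.
\end{lemma}

\begin{proof}
\emph{Step 1: a flux.} Let $K$ be the product of the unit balls of the spaces $\R^{k_j}$. Define $\Psi:D\times K\to\O$ by $\Psi(x,\xi)=(x,(c_j(x)+\varphi_j(x)\xi_j)_j)$. This map is locally bi-Lipschitz, its Jacobian is $A(x)$, and $|D\Psi|\le C$. For $f\in L^p_*(a)$ put $\hat f=A\,(f\circ\Psi)$, so that
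\[
\|af\|_p^p=\int_K\|\ta\hat f(\cdot,\xi)\|^p_{L^p(D)}\,d\xi .
\]
Suppose that $1/a\in L^{p'}(\O)$. Then $m(\xi)=\int_D\hat f(x,\xi)\,dx$ has mean zero on $K$, and $\|m\|_{L^p(K)}\le C\|af\|_p$. We set
\[
\hat\ww(x,\xi)=\big(T[\hat f(\cdot,\xi)](x),\ \theta(x)\,\B_Km(\xi)\big).
\]
In the other case we take the second component to be zero. In both cases $\di\hat\ww=\hat f$. Define $\ww$ by $\ww\circ\Psi=A^{-1}D\Psi\,\hat\ww$. Changing variables gives
\begin{equation}\label{weak}
\int_\O f\psi=-\int_\O\ww\cdot\nabla\psi
\end{equation}
for every Lipschitz $\psi$ on $\O$ that vanishes for $x$ outside a compact subset of $D$. Moreover, by \eqref{base} and H\"older's inequality on $K$,
\begin{equation}\label{west}
\|b\ww/\rho\|_q^q\le C\int_K\|\tb\,\hat\ww(\cdot,\xi)/\rho\|^q_{L^q(D)}\,d\xi\le C\|af\|_p^q .
\end{equation}

\emph{Step 2: star-shaped cells.} Put $\Lambda=6L+2$. For $P=(x^0,y^0)\in\O$ let $r=r(P)=\rho(x^0)/\Lambda$ and
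\[
U_P=\{(x,y)\in\O:\ |x-x^0|<r,\ |y_j-y_j^0|<(\Lambda+1)r\text{ for all }j\}.
\]
The function $G_j(x,y)=|y_j-c_j(x)|-\varphi_j(x)$ is convex and $1$-Lipschitz in $y$, and $2L$-Lipschitz in $x$. Since $\Lambda r\le\varphi_j(x^0)$, we can move each $y_j^0$ towards $c_j(x^0)$ by at most $\Lambda r$ and reach a point $y^*$ with $G_j(x^0,y^*)\le-\Lambda r$ for all $j$. Let $(x,y)\in U_P$ and $(x',y')\in B((x^0,y^*),r)$. Then $G_j(x,y')\le(2L+1-\Lambda)r$ and $|x-x'|<2r$. Hence, for $0\le t\le1$,
\[
G_j\big((1-t)(x,y)+t(x',y')\big)\le(1-t)G_j(x,y)+t(6L+1-\Lambda)r<0 .
\]
The other inequalities defining $U_P$ are convex. So $U_P$ is star-shaped with respect to a ball of radius $r$, and its diameter is at most $Cr$. On $U_P$ the functions $\rho$ and $b$ are comparable to their values at $x^0$.

\emph{Step 3: localization.} Choose a maximal family of points $P_i$ such that the balls $B(P_i,r_i/8)$ are disjoint, where $r_i=r(P_i)$. Write $U_i=U_{P_i}$. Since $r$ is $\frac16$-Lipschitz, the balls $B(P_i,r_i/2)$ cover $\O$. A volume count shows that the $U_i$ have bounded overlap, and that only finitely many of them meet the part of $\O$ over a given compact subset of $D$.

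Dividing the functions $(1-|P-P_i|/r_i)_+$ by their sum gives a Lipschitz partition of unity $\{\psi_i\}$ on $\O$, with $\psi_i=0$ outside $U_i$ and $|\nabla\psi_i|\le C/\rho$. Following \cite{DMRT}, put
\[
f_i=\psi_if+\ww\cdot\nabla\psi_i .
\]
Then $\sum_if_i=f$, and $\int f_i=0$ by \eqref{weak}. Let $\uu=\sum_i\B_{U_i}f_i$. By \eqref{bog}, \eqref{emb} and \eqref{west},
\[
\|bD\uu\|_q^q\le C\sum_i\|bf_i\|_q^q\le C\big(\|bf\|_q^q+\|b\ww/\rho\|_q^q\big)\le C\|af\|_p^q .
\]
The same bound shows that the series converges in $W^{1,q}_0(b)$, and $\di\uu=f$.
\end{proof}

\section{Characterization of solvability in cuspidal domains}\label{s4}

We now prove the three main results.

\subsection{Cusps with arbitrary profiles}
Let $\O$ be given by \eqref{dom} with $D=(0,1)$ and $h(0^+)=0<h(1^-)$. On each interval $[t,1)$ with $t>0$, the functions $h$, $A$ and $b$ are comparable to constants. Put
\[
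\sigma=\ta^{-p'}=Aa^{-p'},\qquad v=(\tb/h)^q=b^qh^{-q}A^{1-q},
\]
and define
\begin{align*}
&\Sigma(t)=\int_0^t\sigma,&&V(t)=\int_t^1v,&&H\phi(t)=\int_0^t\phi&&\text{if }\sigma\in L^1(0,1),\\
&\Sigma(t)=\int_t^1\sigma,&&V(t)=\int_0^tv,&&H\phi(t)=\int_t^1\phi&&\text{if }\sigma\notin L^1(0,1).
\end{align*}
Under \eqref{emb}, $\Sigma$ is finite in both cases. By the theorems of Muckenhoupt \cite{Mu} and of Maz'ya and Rosin \cite[Section 1.3]{Mz}, the Hardy inequality
\begin{equation}\label{hardy}
\|(\tb/h)H\phi\|_{L^q(0,1)}\le C\|\ta\phi\|_{L^p(0,1)}
\end{equation}
then holds for all $\phi$ if and only if
\begin{equation}\label{muck}
\sup_{0<t<1}\Sigma(t)^{1/p'}V(t)^{1/p}<\infty\quad(p=q),\qquad
\int_0^1\Sigma^{s/q'}V^{s/q}\sigma\,dt<\infty\quad(q<p).
\end{equation}

\begin{theorem}\label{teoA}
Let $\O$ be as above, let $a(x)$ be any weight, and let $b(x)$ be slowly varying. Then {\rm(Div)} holds if and only if $b/a\in L^s(\O)$ and \eqref{muck} holds. In that case the solution also satisfies $\|b\uu/h\|_q\le C\|af\|_p$. It is given by one of two fixed linear operators, according as $\sigma$ is integrable or not.
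\end{theorem}

\begin{proof}
Assume (Div). We already know \eqref{emb}. Use \eqref{test} with $g(x)=\int_0^x\psi$, where $\psi$ is bounded and has compact support in $(0,1)$. Since $\int\phi g=\int\psi(t)\int_t^1\phi\,dx\,dt$, duality gives
\[
\Big\|\frac{\tb}h\int_t^1\phi\Big\|_{L^q(0,1)}\le C\|\ta\phi\|_{L^p(0,1)}\qquad\text{if }\phi/A\in L^p_*(a).
\]
For $\sigma\notin L^1$ this is \eqref{hardy}. For $\sigma\in L^1$, let $\theta_1$ be the multiple of $\sigma\chi_{(1/2,1)}$ with integral one. Given any $\phi$ with $\ta\phi\in L^p$, apply the inequality to $\phi-\theta_1\int\phi$. This bounds the left side of \eqref{hardy} on $(0,1/2)$. On $(1/2,1)$ it is enough to note that $\tb/h$ is bounded and $\|\phi\|_{L^1}\le C\|\ta\phi\|_{L^p}$.

Conversely, assume \eqref{emb} and \eqref{hardy}. Let $\theta=4\chi_{(1/4,1/2)}$ and
\[
T\phi(x)=\int_0^x\Big(\phi-\theta\int_0^1\phi\Big)\ \text{ if }\sigma\in L^1,\qquad
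T\phi(x)=-\int_x^1\phi\ \text{ if }\sigma\notin L^1 .
\]
We check \eqref{base}. On $(0,1/2)$ we have $\rho\simeq h$, because $h(x)\le Lx$. There the bound follows from \eqref{hardy}, and the term containing $\theta$ is controlled by $\|\phi\|_{L^1}$. On $(1/2,1)$ we have $\rho\simeq1-x$, $\tb\simeq1$ and, in both cases, $T\phi=-\int_x^1\phi$. The classical Hardy inequality and \eqref{emb} give
\[
\|T\phi/(1-x)\|_{L^q(1/2,1)}\le C\|\phi\|_{L^q(1/2,1)}\le C\|\ta\phi\|_{L^p(0,1)} .
\]
Lemmas \ref{lift} and \ref{flux1} complete the proof.
\end{proof}

\begin{corollary}\label{power}
Suppose that $\varphi_j\simeq x^{\gamma_j}$. Put $\gamma=\max_j\gamma_j$ and $\Gamma=1+\sum_jk_j\gamma_j$. For $\beta,\eta\in\R$ let $a=x^\beta$, $b=x^\eta$ and
\[
E=\eta-\beta-(\gamma-1)+\Gamma/s .
\]
Then {\rm(Div)} holds if and only if either $E>0$, or $E=0$, $p=q$ and $\beta\ne\Gamma/p'$.
\end{corollary}

\begin{proof}
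We have $\gamma\ge1$, so $b$ is slowly varying. Also $\sigma\simeq x^{p'X-1}$ and $v\simeq x^{qY-1}$, where
\[
X=\Gamma/p'-\beta,\qquad Y=\eta-\gamma+1-\Gamma/q',\qquad X+Y=E .
\]
If $XY<0$, then $\Sigma^{1/p'}\simeq t^X$ and $V^{1/q}\simeq t^Y$ near zero. So \eqref{muck} means $E\ge0$ for $p=q$, and $E>0$ for $q<p$. If $X,Y\ge0$ and $E>0$, one of these two factors is a positive power and the other is at most logarithmic, so \eqref{muck} holds. If $X,Y\le0$, then $V=\infty$. Finally, \eqref{emb} holds in all the cases listed, since $\eta-\beta+\Gamma/s\ge E$.
\end{proof}

\begin{remark}\rm
On the domain \eqref{model}, $\Gamma=1+k\gamma$, so the corollary contains \cite[Theorem 4.1]{DL}. It also controls $x^{\eta-\gamma}\uu$ instead of $x^{\eta-1}\uu$. In the exceptional case $p=q$, $\beta=\Gamma/p'$, condition \eqref{muck} shows that $b=x^{\beta+\gamma-1}(1-\log x)^{-\lambda}$ works exactly when $\lambda\ge1$.
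\end{remark}

\begin{remark}\rm
A loss between $a$ and $b$ is not always necessary. On any cusp in Theorem \ref{teoA}, take $p=q$ and $a=b=\exp\big((nL+1)\int_x^1dt/h\big)$. Since $|(\log Ah)'|\le nL/h$, we get $(\sigma h)'\ge\sigma$ and $(vh)'\le-v$. Hence $\Sigma^{1/p'}V^{1/p}\le(\sigma h)^{1/p'}(vh)^{1/p}=1$, and (Div) holds.
\end{remark}

\subsection{Cusps along an arbitrary set}
Let the base $D\subset\R^\nu$, $\nu\ge2$, be a John domain. This means that each point can be joined to a fixed point by a curve $z(t)$, parametrized by arc length, with $d_D(z(t))\ge ct$. The chains of Section \ref{s3} can then be chosen so that $S(R)\subset\Lambda R$ for a fixed $\Lambda$ \cite{L2}.

Let $F\subset\partial D$ be any nonempty compact set, and let $\delta=\dist(\cdot,F)$. Let $\O$ be given by \eqref{dom} with $\varphi_j\simeq\delta^{\gamma_j}$ and $\gamma=\max_j\gamma_j\ge1$. Put
\[
\Gamma_0=\sum_jk_j\gamma_j,\qquad\beta_*=\frac{\nu+\Gamma_0-\dim_AF}{p'} .
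\]
For \eqref{model} we have $F=\{0\}\times[0,1]^m$ and $\beta_*=(1+k\gamma)/p'$.

\begin{theorem}\label{teoB}
Let $a=\delta^\beta$ and $b=\delta^\eta$.
\begin{enumerate}
\item[(a)] If {\rm(Div)} holds, then $\delta^{\eta-\beta-\gamma+1}\in L^s(\O)$. For $p=q$ this says that $\eta\ge\beta+\gamma-1$.
\item[(b)] If $\beta<\beta_*$, then $1/a\in L^{p'}(\O)$, and the condition in {\rm(a)} is also sufficient.
\item[(c)] If $p=q$, $\eta=\beta+\gamma-1$ and $1/a\in L^{p'}(\O)$, then {\rm(Div)} holds if and only if $\beta<\beta_*$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $h\le C\delta$, the weight $b$ is slowly varying. Let $d\mu=\ta^{-p'}dx$ on $D$. Its density is comparable to $\delta^e$ with $e=\Gamma_0-p'\beta$, and $\beta<\beta_*$ means $e>\dim_AF-\nu$.

The John condition provides $r_0>0$ and $\kappa\in(0,1/4)$ with the following property. For $z\in F$ and $t\le r_0$ there is a ball $B_{z,t}$ of radius $\kappa t$ whose double lies in $D\cap B(z,t/2)$. On this ball $\kappa t\le\delta<t/2$.

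(a) For $t_i=\kappa^ir_0$, let $Z_i$ be a maximal $t_i$-separated subset of $F$. The balls $B_{z,t_i}$ with $z\in Z_i$, $i\ge0$, are pairwise disjoint. Enumerate them as $B_l$, with radii $r_l$. The set $\{t_{i+1}\le\delta<t_i\}$ is covered by the balls $B(z,2t_i)$, $z\in Z_i$. Therefore
\begin{equation}\label{sum}
\int_D\delta^{\lambda}\le C_\lambda\Big(1+\sum_lr_l^{\nu+\lambda}\Big)\qquad\text{for every }\lambda\in\R.
\end{equation}
Let $g_l$ be a copy, translated and dilated to $B_l$, of a fixed nonzero odd test function on the unit ball. Use \eqref{test} with finite sums $\phi=\sum\alpha_lg_l$ and $g=\sum\alpha_l'g_l$. Marking values at the center of $B_l$ by the index $l$, we obtain
\[
\Big|\sum_lr_l^\nu\alpha_l\alpha_l'\Big|\le C\big\|(\ta_lr_l^{\nu/p}\alpha_l)\big\|_{\ell^p}\big\|(h_lr_l^{\nu/q'-1}\alpha_l'/\tb_l)\big\|_{\ell^{q'}} .
\]
By the converse of H\"older's inequality, the sequence
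\[
r_l^{\nu/s+1}\,\tb_l/(\ta_lh_l)\simeq r_l^{(\nu+\Gamma_0)/s+\eta-\beta-\gamma+1}
\]
belongs to $\ell^s$. The claim follows from \eqref{sum} if $s<\infty$, and from $\inf r_l=0$ if $s=\infty$.

(b) By Lemma \ref{max}(b), $\ta$ is $p$-regular, and in particular $1/a\in L^{p'}(\O)$. Apply Lemmas \ref{chain} and \ref{max}(a) with exponent $p$. Since $S(R)\subset\Lambda R$, they give $\|\ta\,T\phi/d_D\|_{L^p(D)}\le C\|\ta\phi\|_{L^p(D)}$. Moreover $d_D/\rho\le C\delta^{1-\gamma}$, so
\[
\frac{\tb}{\ta}\le\frac{\tb\,d_D}{\ta\,\rho}\le CA^{1/s}\delta^{\eta-\beta-\gamma+1}\in L^s(D).
\]
This gives \eqref{emb} and, by H\"older's inequality, \eqref{base}. Now apply Lemma \ref{lift}.

(c) By (b), only necessity remains. Assume (Div). Here $\mu(D)<\infty$ and $h/\tb\simeq\delta/\ta$. Given a Lipschitz function $g$, apply \eqref{test} to $g\min(1,(\delta/t-1)_+)$. The derivative of the cutoff contributes at most $C\|g\|_\infty\,\mu(\{\delta<2t\})^{1/p'}$ to the last norm in \eqref{test}. Letting $t\to0$ we get
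\[
\Big|\int_D\phi g\Big|\le C\|\ta\phi\|_{L^p(D)}\|\delta\nabla g\|_{L^{p'}(\mu)}\qquad\text{if }\int_D\phi=0 .
\]
Fix $z\in F$ and write $m(r)=\mu(D\cap B(z,r))$. Choose $r_1\le r_0$ with $2r_1<\dist(Q_0,\partial D)$, and let $r\le r_1$. Take $g=1$ on $B(z,r)$ and $g=0$ outside $B(z,2r)$, with $|\nabla g|\le1/r$. Take
\[
\phi=\ta^{-p'}\Big(\chi_{B(z,r)}-\frac{m(r)}{\mu(Q_0)}\chi_{Q_0}\Big).
\]
Then $\int\phi g=m(r)$ and $\|\ta\phi\|^p_{L^p(D)}\le Cm(r)$. For $0<\tau<1$, splitting according as $\delta<\tau r$ or not, we find
\[
m(r)\le Cr^{-p'}\int_{D\cap B(z,2r)}\delta^{p'}d\mu\le C\tau^{p'}m(2r)+C_\tau r^{\nu+e} .
\]
For small $\tau$, the function $M(r)=r^{-\nu-e}m(r)$ therefore satisfies $M(r)\le\frac12M(2r)+C$. It is bounded on $[r_1,2r_1]$, so iteration gives
\begin{equation}\label{aik}
\mu(D\cap B(z,r))\le Cr^{\nu+e}\qquad(z\in F,\ r\le2r_1).
\end{equation}

The link between such a bound and the Assouad dimension is known (compare \cite{LT}). We prove the strict inequality that we need. Fix $z\in F$ and $r\le r_1$, and put $F'=F\cap B(z,r)$. For $t\le r$ let $E_t=\{x\in D:\dist(x,F')<t\}$, and let $Z$ be any maximal $t$-separated subset of $F'$. The balls $B(z',2t)$, $z'\in Z$, cover $E_t$. The balls $B_{z',t}$ are disjoint and lie in $E_t\setminus E_{\kappa t}$. Thus, by \eqref{aik},
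\[
\mu(E_t)\le C\,\#Z\;t^{\nu+e}\le C'\mu(E_t\setminus E_{\kappa t}).
\]
Hence $\mu(E_{\kappa t})\le(1-1/C')\mu(E_t)$. Iterating, we find a fixed $\epsilon>0$ such that $\mu(E_t)\le C(t/r)^\epsilon\mu(E_r)\le C(t/r)^\epsilon r^{\nu+e}$. It follows that $\#Z\le C(r/t)^{\nu+e-\epsilon}$. So $\dim_AF<\nu+e$, that is, $\beta<\beta_*$.
\end{proof}

\begin{remark}\rm
The threshold $\beta_*$ can be smaller than the one at which the mean value ceases to exist. For $D=(0,1)^2$ and $F=\{0\}\times\{0,1,\frac12,\frac13,\dots\}$ they are $(\Gamma_0+1)/p'$ and $(\Gamma_0+\frac32)/p'$. We do not determine the best $\eta$ for a general $F$ when $\beta\ge\beta_*$.

When there are no variables $y$ and $F=\partial D$, the inequality $\beta<\beta_*$ is the sufficient condition of \cite{LO2}. The proof of (c) applies there too, with $h=\delta$ and $A=1$. It shows that, for $1/a\in L^{p'}$, this condition is necessary if the solution is also to satisfy $\|\delta^{\beta-1}\uu\|_p\le C\|\delta^\beta f\|_p$.
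\end{remark}

\subsection{Cusps of arbitrary shape}
Now let $\O\subset\R^n$, $n\ge2$, be a bounded domain, and use the Whitney cubes of $\O$ itself. Suppose that the chains form a \emph{tree}: each $Q\ne Q_0$ has a parent touching it, and chains are obtained by passing to parents. Any two shadows are then nested or disjoint, up to null sets. We call the tree \emph{separating} if there is $\Lambda$ such that, for each $Q$, every curve in $\O$ from $S(Q)$ to $x_{Q_0}$ meets
\[
B_Q=B(x_Q,\Lambda\ell(Q)).
\]

John domains have such a tree \cite{L2}. So does every bounded domain whose quasihyperbolic metric is Gromov hyperbolic. To see this, take a tree of shortest chains. The graph of Whitney cubes is quasi-isometric to $\O$ with the quasihyperbolic metric, so these chains are quasigeodesics. Let $x\in S(Q)$. By the stability of quasigeodesics, $x_Q$ lies at bounded quasihyperbolic distance from a point $z$ of a geodesic joining $x$ to $x_{Q_0}$. The ball separation theorem \cite{BHK,BB} states that every curve with the same endpoints meets $B(z,Cd_\O(z))$. This ball is contained in $B_Q$ for a suitable $\Lambda$.

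By Koebe's theorem, this class includes \emph{every bounded simply connected planar domain}.

In the next theorem the weights may depend on all the variables. Examples of $q$-regular weights are $b=1$ and, by Lemma \ref{max}(b), $b=\dist(\cdot,F)^\eta$ with $F\subset\partial\O$ compact and $\eta q'<n-\dim_AF$.

\begin{theorem}\label{teoC}
Let $\O$ have a separating tree, let $a$ be any weight, and let $b$ be $q$-regular. Put $d\sigma=a^{-p'}dx$ and $v_Q=b_Q^q|Q|^{1-q}$. Then {\rm(Div)} holds if and only if $b/a\in L^s(\O)$ and
\begin{align}
&\sum_{R\subset S(Q)}v_R\,\sigma(S(R))^p\le C\sigma(S(Q))\quad\text{for all }Q&&(p=q),\label{carl}\\
&W:=\sum_Qv_Q\,\sigma(S(Q))^{q-1}\chi_{S(Q)}\in L^{s/q}(\sigma)&&(q<p).\label{wolff}
\end{align}
\end{theorem}

\begin{proof}
We may assume \eqref{emb}. Since $1/b\in L^{q'}(\O)$, it follows that $\sigma(\O)<\infty$. We first show that (Div) is equivalent to
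\begin{equation}\label{shadow}
\sum_Qv_Q\Big(\int_{S(Q)}|f|\Big)^q\le C\|af\|_p^q\qquad\text{for all }f.
\end{equation}
Lemma \ref{chain}, with $D=\O$ and $\omega=b$, shows that \eqref{shadow} is sufficient.

Conversely, assume (Div). If $2B_Q$ meets $Q_0$, then $\ell(Q)$ is bounded below. There are finitely many such cubes, and their terms in \eqref{shadow} are controlled by $\|f\|_1\le C\|af\|_p$. For any other $Q$, let $\psi_Q$ be given by Lemma \ref{flux2}, for the ball $B_Q$ and the component $G$ containing $Q_0$. Because the tree is separating, $S(Q)$ does not meet $G$. Hence $\psi_Q=1$ on $S(Q)$, while $\psi_Q=0$ on $Q_0$.

Put $\theta_1=a^{-p'}\chi_{Q_0}/\sigma(Q_0)$, and solve $\di\uu=|f|-\theta_1\int|f|$ with $\|bD\uu\|_q\le C\|af\|_p$. Convergence in $W^{1,q}_0(b)$ implies convergence in $W^{1,1}$, so Lemma \ref{flux2} applies to $\uu$. It gives
\[
\int_{S(Q)}|f|\le\int_\O\psi_Q\di\uu\le C\int_{\O\cap2B_Q}|D\uu| .
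\]
Now \eqref{shadow} follows from Lemma \ref{max}(a) with $\phi=|D\uu|$.

It remains to characterize \eqref{shadow}. This is a Carleson embedding on a tree (see \cite{ARS,COV}), and we recall the argument. Write $|f|=\psi a^{-p'}$ and $\lambda_Q=v_Q\sigma(S(Q))^q$, and let $\langle\psi\rangle_Q$ be the $\sigma$-average of $\psi$ over $S(Q)$. Then \eqref{shadow} reads
\begin{equation}\label{cemb}
\sum_Q\lambda_Q\langle\psi\rangle_Q^q\le C\|\psi\|^q_{L^p(\sigma)}\qquad(\psi\ge0).
\end{equation}
As the shadows are nested, $M\psi=\sup_Q\langle\psi\rangle_Q\chi_{S(Q)}$ is bounded on $L^r(\sigma)$ for every $r>1$.

Let $p=q$. Taking $\psi=\chi_{S(Q)}$ in \eqref{cemb} gives \eqref{carl}. Conversely, apply \eqref{carl} to the maximal shadows on which the average of $\psi$ exceeds $t$. This gives $\sum_{\langle\psi\rangle_Q>t}\lambda_Q\le C\sigma(\{M\psi>t\})$, and integration against $t^{p-1}dt$ yields \eqref{cemb}.

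Let $q<p$. For $g\ge0$ we have $\sum_Q\lambda_Q\langle g\rangle_Q=\int gW\,d\sigma$, and $(p/q)'=s/q$. Since $\langle\psi\rangle_Q^q\le\langle\psi^q\rangle_Q$, \eqref{wolff} implies \eqref{cemb}. Conversely, $\psi=(Mg)^{1/q}$ satisfies $\langle\psi\rangle_Q^q\ge\langle g\rangle_Q$. So \eqref{cemb} gives $\int gW\,d\sigma\le C\|g\|_{L^{p/q}(\sigma)}$, which is \eqref{wolff}.
\end{proof}

\begin{remark}\label{finite}\rm
Suppose, in any of the three theorems, that $1/a\in L^{p'}(\O)$ and that $f$ has compact support in $\O$. Then the constructed solution is a \emph{finite} sum of fields in spaces $W^{1,q}_0(U)^n$. Each $U$ is star-shaped with respect to a ball, and $b$ is comparable to a constant on it. Indeed, the operators $T$ used in this case send functions supported in a given compact set to fields supported in a fixed compact set.
\end{remark}

\section{The pressure in the Stokes equations}\label{s5}

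From now on we assume that $1/a\in L^{p'}(\O)$, and that we are in the setting of Theorem \ref{teoA}, of Theorem \ref{teoB} with $\beta<\beta_*$, or of Theorem \ref{teoC}. In each case (Div) has been characterized explicitly. For $\pi\in L^{q'}_{\rm loc}(\O)$ put
\[
\|\nabla\pi\|_*=\sup\Big\{\int_\O\pi\di\uu:\ \uu\in C_0^\infty(\O)^n,\ \|bD\uu\|_q\le1\Big\}.
\]
The usual duality then takes the following form, in which no global integrability of $\pi$ is assumed.

\begin{lemma}\label{necas}
If {\rm(Div)} holds, then every $\pi\in L^{q'}_{\rm loc}(\O)$ satisfies
\begin{equation}\label{nec}
\inf_{c\in\R}\|(\pi-c)/a\|_{p'}\le C\|\nabla\pi\|_* .
\end{equation}
Conversely, if \eqref{nec} holds for all $\pi\in C_0^\infty(\O)$, then {\rm(Div)} holds.
\end{lemma}

\begin{proof}
Assume (Div) and $\|\nabla\pi\|_*<\infty$. Let $U$ be as in Remark \ref{finite}. Testing with $\B_Uf$, for $f\in C_0^\infty(U)$ of mean zero, shows that $\pi\in L^{q'}(U)$. Hence the inequality $|\int\pi\di\uu|\le\|\nabla\pi\|_*\|bD\uu\|_q$ extends by density to the finite sums in that remark. Consequently $|\int\pi f|\le C\|\nabla\pi\|_*\|af\|_p$ for all bounded $f\in L^p_*(a)$ with compact support.

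Fix a bounded $\theta_1$ with compact support, $a\theta_1\in L^p(\O)$ and $\int\theta_1=1$. Put $c=\int\pi\theta_1$. Then $\int(\pi-c)f=\int\pi(f-\theta_1\int f)$ for all bounded $f$ with compact support. The converse of H\"older's inequality gives \eqref{nec}.

For the second statement, let $f\in L^p_*(a)$. By \eqref{nec}, $|\int f\pi|\le C\|af\|_p\|\nabla\pi\|_*$ for $\pi\in C_0^\infty(\O)$. The Hahn--Banach theorem and the reflexivity of $W^{1,q}_0(b)$ give a field $\uu$ in that space with $\|bD\uu\|_q\le C\|af\|_p$ and $\int\pi\di\uu=\int f\pi$ for all such $\pi$.
\end{proof}

Consider the problem
\[
-\Delta\uu+\nabla\pi=\ff,\qquad\di\uu=0,\qquad\uu\in H^1_0(\O)^n,
\]
with $\ff\in H^{-1}(\O)^n$. The velocity is given by the Lax--Milgram lemma in the space of divergence-free fields of $H^1_0(\O)^n$. De Rham's theorem then provides $\pi\in L^2_{\rm loc}(\O)$, unique up to a constant, and $\|\nabla\pi\|_{H^{-1}}\le C\|\ff\|_{H^{-1}}$.

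\begin{theorem}\label{stokes}
Let $1<r\le2$, $p=r'$, $q=2$ and $b=1$. The estimate
\begin{equation}\label{press}
\inf_{c\in\R}\|(\pi-c)/a\|_r\le C\|\ff\|_{H^{-1}}
\end{equation}
holds for all $\ff$ if and only if the conditions of Theorem \ref{teoA}, \ref{teoB} or \ref{teoC}, respectively, are satisfied.
\end{theorem}

\begin{proof}
Sufficiency follows from \eqref{nec}. Each $\pi\in C_0^\infty(\O)$ is the pressure for $\ff=\nabla\pi$, with $\uu=0$. So necessity follows from the second part of Lemma \ref{necas}.
\end{proof}

Taking $a=1$ we obtain the exact integrability of the pressure.

\begin{corollary}
Let $1<r<2$. The estimate \eqref{press} with $a=1$ holds for all $\ff$ if and only if
\begin{enumerate}
\item[(i)] $\frac1r>\frac12+\frac{\gamma-1}\Gamma$, for the cusps of Corollary \ref{power};
\item[(ii)] $\delta^{1-\gamma}\in L^{2r/(2-r)}(\O)$, for the cusps of Theorem \ref{teoB} with $\gamma>1$;
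\item[(iii)] $\sum_Q\frac{|S(Q)|}{|Q|}\chi_{S(Q)}\in L^{r/(2-r)}(\O)$, for domains with a separating tree.
\end{enumerate}
\end{corollary}

On the domain \eqref{model}, (i) is the range $r<r_0$ of \cite[Corollary 5.1]{DL}. So, when $r_0>1$, the endpoint cannot be included.

Here are three examples in $\R^3$. For the cusp $|y_1|<x^{\gamma_1}$, $|y_2|<x^{\gamma_2}$ with $1\le\gamma_1\le\gamma_2$, the condition is $\frac1r>\frac12+\frac{\gamma_2-1}{1+\gamma_1+\gamma_2}$. For $\{0<|x|<1,\ |y|<|x|^2\}$, $x\in\R^2$, which models the gap between two touching balls, it is $r<4/3$. For $|y|<\delta(x)^\gamma$ over a square, with $F$ the middle-thirds Cantor set on one side, it is $\frac1r>\frac12+\frac{\gamma-1}{\gamma+2-\log2/\log3}$.

\section{Two-weight Korn inequalities}\label{s6}

Let $\ve(\vv)$ be the symmetric part of $D\vv$. Weighted Korn inequalities on cusps were proved in \cite{DL,N,AO}, among other works. Under the assumptions of Section \ref{s5}, we consider
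\begin{equation}\label{korn}
\inf_{J=-J^T}\|(D\vv-J)/a\|_{p'}\le C\|\ve(\vv)/b\|_{q'},\qquad\vv\in W^{1,q'}_{\rm loc}(\O)^n,
\end{equation}
where the infimum is over constant skew matrices. The implication from (Div) to \eqref{korn} is the classical argument. For the converse we use the bending fields of rod theory, and rotations of the part of the domain lying behind a separating ball, as in the unweighted case \cite{JK}.

\begin{theorem}\label{teoK}
In all three settings, {\rm(Div)} implies \eqref{korn}. In the settings of Theorems \ref{teoA} and \ref{teoC} the converse also holds, so that the conditions of those theorems characterize \eqref{korn}.
\end{theorem}

\begin{proof}
Assume (Div). The entries $\omega_{ij}=\frac12(\partial_jv_i-\partial_iv_j)$ satisfy $\partial_k\omega_{ij}=\partial_j\ve_{ik}-\partial_i\ve_{jk}$. Hence $\|\nabla\omega_{ij}\|_*\le C\|\ve(\vv)/b\|_{q'}$, and Lemma \ref{necas} bounds the skew part of $D\vv$. The symmetric part is bounded by \eqref{emb} and H\"older's inequality.

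Now assume \eqref{korn}. Take $\vv=t\sin(x_1/t)\,\psi\,\mathbf e_1$ with $\psi\in C_0^\infty(\O)$. Since $J_{11}=0$, letting $t\to0$ gives $\|\psi/a\|_{p'}\le C\|\psi/b\|_{q'}$. This implies \eqref{emb}. Note also that $J$ can be omitted from \eqref{korn} for fields whose derivative vanishes on a fixed open set. Indeed, $|J|$ is then bounded by a multiple of $\|(D\vv-J)/a\|_{p'}$.

\emph{The setting of Theorem \ref{teoA}.} Fix $j$, and let $z$ and $c$ be the first coordinates of $y_j$ and $c_j$. Let $\psi\ge0$ be bounded with compact support in $(0,1/2)$, and put $G(x)=\int_x^1\psi$. Consider the field whose only nonzero components are
\[
v_x=-zG(x)+\int_x^1c\,\psi,\qquad v_z=\int_0^xG .
\]
The only nonzero entry of $\ve(\vv)$ is $(z-c)\psi$. Also $\partial_xv_z=G$, and $D\vv=0$ for $x>1/2$. Therefore $\|G/a\|_{p'}\le C\|\varphi_j\psi/b\|_{q'}$. Split a general $\psi$ into $N$ parts, on the $j$th of which $h=\varphi_j$. Adding the resulting inequalities gives
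\[
\Big\|\frac1{\ta}\int_x^1\psi\Big\|_{L^{p'}(0,1)}\le C\|h\psi/\tb\|_{L^{q'}(0,1)} .
\]
By duality this bounds the left side of \eqref{hardy} on $(0,1/2)$. The interval $(1/2,1)$ is treated as in Theorem \ref{teoA}. So \eqref{hardy} holds, and with it (Div).

\emph{The setting of Theorem \ref{teoC}.} Fix a skew matrix $J_0\ne0$. With the functions $\psi_Q$ from the proof of that theorem and finitely many $\alpha_Q\ge0$, put
\[
\vv=\sum_Q\alpha_Q\psi_Q\,J_0(x-x_Q),\qquad g=\sum_Q\alpha_Q\psi_Q,\qquad k=\sum_Q\alpha_Q\chi_{2B_Q} .
\]
Then $\vv=0$ on $Q_0$, and $|D\vv-gJ_0|+|\ve(\vv)|\le Ck$. By \eqref{korn}, \eqref{emb} and the dual form of Lemma \ref{max}(a),
\[
\|g/a\|_{p'}\le C\|k/b\|_{q'}\le C\Big(\sum_Q\alpha_Q^{q'}v_Q^{1-q'}\Big)^{1/q'} .
\]
Since $\sum_Q\alpha_Q\int_{S(Q)}|f|\le\|af\|_p\|g/a\|_{p'}$, duality gives \eqref{shadow}, the finitely many exceptional cubes being handled as before. Hence (Div) holds.
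\end{proof}

\begin{corollary}
For the cusps of Corollary \ref{power}, $1<r<\infty$ and $\beta>-\Gamma/r$,
\[
\inf_{J=-J^T}\|x^\beta(D\vv-J)\|_r\le C\|x^{\beta+1-\gamma}\ve(\vv)\|_r,
\]
and the exponent on the right cannot be increased. For the cusps of Theorem \ref{teoB}, the same inequality holds with $\delta$ in place of $x$ whenever $\beta r>\dim_AF-\nu-\Gamma_0$.
\end{corollary}

This follows from Theorem \ref{teoK} with $p=q=r'$. On the domain \eqref{model} it extends \cite[Theorem 6.2]{DL}, which assumes $\beta\ge0$, to every $\beta$ for which $x^\beta\in L^r(\O)$.

\end{document}
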